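\documentclass[a4paper,english]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\enh}[1]{[\![#1]\!]}

\begin{document}

\title{Differential equations driven by Besov signals\\ below the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
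Controlled differential equations are solved pathwise for a class of signals of Besov regularity $B^\beta_{2,\infty}$, $\beta<1/2$, which may be nowhere continuous and of infinite $p$-variation for every $p$. As an application we determine when the covariance of a noise is enough to solve such equations. The Wong--Zakai approximations converge for every process with bounded paths, independent components and the covariance of fractional Brownian motion if and only if the Hurst index exceeds $1-1/\sqrt2$. For sums of independent localized pulses, such as sparse wavelet series and the fractional Poisson field, the Gaussian threshold $1/4$ is reached.
\end{abstract}

\noindent\textbf{Key words:} Besov regularity, Non-Gaussian noise, Random wavelet series, Rough differential equation, Sewing lemma, Wong--Zakai approximation.

\noindent\textbf{MSC 2020 Classification:} Primary: 60L20, 60H10; Secondary: 60G17, 60G22, 46E35.

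\section{Introduction}

A controlled differential equation describes the response of a state $u\colon[0,1]\to\R^m$ to a signal $X\colon[0,1]\to\R^d$ by
\begin{equation}\label{eq:rde}
\dd u(t)=\sum_{i=1}^dF_i(u(t))\,\dd X^i_t,\qquad u(0)=u_0 .
\end{equation}
Throughout, the vector fields $F=(F_1,\dots,F_d)$ are smooth and bounded together with all their derivatives. If they commute, then $u(t)$ is a function of $X_t-X_0$ and the regularity of $X$ plays no role \cite{Doss,Sussmann}. For general vector fields, the rough path theory of Lyons \cite{Lyons} gives a meaning to \eqref{eq:rde} when $X$ has finite $p$-variation for some $p$ and comes with its iterated integrals up to order $\lfloor p\rfloor$.

Pr\"omel and Trabs \cite{PT} began the study of \eqref{eq:rde} for signals in the Besov spaces $B^\alpha_{p,q}$. One of their aims was to gain from a finite $p$ when the roughness of the signal is concentrated on small sets. They treated $\alpha>1/3$ and $p\ge3$ with the paracontrolled calculus of \cite{GIP}. Following \cite{FP,LPT}, Friz and Seeger \cite{FS} covered the whole range $\alpha>1/p$, see also \cite{FKZ}. This restriction, which is discussed at the end of \cite[Section~5]{PT}, forces the signal to be continuous and of finite $r$-variation for some $r$. The theory of rough paths with jumps \cite{CF,FZ} needs finite $r$-variation as well.

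A basic probabilistic question lies below the critical line $\alpha=1/p$. Coutin and Qian \cite{CQ} showed that fractional Brownian motion can drive \eqref{eq:rde}, in the sense that the Wong--Zakai approximations converge, exactly when its Hurst index satisfies $H>1/4$. Their criterion and its extensions \cite{FV,FGGR} ask for independent components and a bound on the covariance. However, the proofs rely on higher moments, which are supplied by Gaussianity or, as in \cite{GIP2}, by hypercontractivity. The covariance alone only places the paths in $B^\beta_{2,1}$ for $\beta<H$, and for $H<1/2$ this is below the critical line. The loss is real. The fractional Poisson field \cite{BDE} has the covariance of fractional Brownian motion, but it is integer valued, nowhere continuous and of infinite $p$-variation on every interval for every $p$.

We show that \eqref{eq:rde} can be solved for such signals, and we find the exact range in which the covariance suffices. Let $X$ have independent components whose covariance is dominated by that of fractional Brownian motion. Suppose that its paths are bounded or, more generally, that their maximum over the grid of mesh $2^{-n}$ is $o(n)$. If
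\[
H>1-\frac1{\sqrt2}=0.2928\ldots,
\]
then the Wong--Zakai approximations converge almost surely to a flow of diffeomorphisms, simultaneously for all $F$, see Theorem~\ref{thm:sde}. The solution inherits the Besov regularity of the noise and is stable under approximation of the noise, see Corollary~\ref{cor:stable}. The threshold is sharp. For every $H\le1-1/\sqrt2$ there is a process with bounded paths, independent components and exactly the covariance of fractional Brownian motion for which the approximations diverge, see Theorem~\ref{thm:sharp}. The growth condition cannot be relaxed to $O(n)$ either.

If each component is a sum of independent localized pulses, then Theorem~\ref{thm:sde} reaches all $H>1/4$, which is again optimal. This applies to the fractional Poisson field. It also applies to the sparse wavelet series of \cite[Section~6]{PT}, whose coefficients at level $j$ have size $2^{-js}$ and are present with probability $2^{-jr}$. The condition obtained there is $s+r/4>5/6$. For independent coefficients with light tails we only need $s+r/2>3/4$ and $s\ge1/2$. To our knowledge, no earlier theory solves \eqref{eq:rde} with general vector fields for the fractional Poisson field or for these series at $s=1/2$.

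Both results rest on a deterministic statement, Theorem~\ref{thm:main}. The signals in question are not small on short intervals. Instead they are almost one-dimensional there, because different components rarely move at the same place and scale. Following one component for a distance $M$ costs a factor $e^{CM}$ in the derivatives of the flow, which is too much to pay at every dyadic scale. We pay it only along a superexponentially decreasing sequence of scales. The additional information required of the signal is a bound on its \emph{twisted resonant terms}. These are dyadic versions of the resonant term of \cite{GIP,PT} in which each summand carries a phase depending on finitely many values of $X$.

Several ingredients are borrowed. The construction of flows from approximate flows is due to \cite{FPM,Bailleul,BL}, and our notion of solution is modelled on that of Davie \cite{Davie}. Superexponential scales are familiar from Nash--Moser iterations \cite{Moser}. Estimating an iterated integral by conditioning on one component is standard for Gaussian rough paths \cite{CQ,FV}. We make no attempt to optimize the regularity of $F$ or the rates of convergence.

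The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation and contains two elementary lemmas. Section~\ref{sec:local} introduces the twisted resonant terms and a local expansion of the flow. The equation is solved in Section~\ref{sec:flow}, and random signals are treated in Section~\ref{sec:sde}. The counterexample is constructed in Appendix~\ref{app}.

\section{Analytic preliminaries}\label{sec:prelim}

Let $\T_n:=2^{-n}\mathbb Z\cap[0,1]$ and $\T:=\bigcup_n\T_n$, and let $\lfloor t\rfloor_n$ be the largest point of $\T_n$ not exceeding $t$. We write $\D_n$ for the set of dyadic intervals $I=[s_I,t_I]\subseteq[0,1]$ of length $2^{-n}$, and $\D_n(B)$ for those contained in $B$. The left and right halves of $I$ are $I^-$ and $I^+$.

A \emph{signal} is a map $X\colon\T\to\R^d$ with $X_0=0$. We set
\[
X_{s,t}:=X_t-X_s,\qquad X_I:=X_{s_I,t_I},\qquad z_I:=(X_{I^-},X_{I^+}),\qquad M_n:=\max_{t\in\T_n}|X_t| .
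\]
The $i$th component of $z=(z_-,z_+)\in\R^{2d}$ is $z^i:=(z^i_-,z^i_+)\in\R^2$. Let $X^{[N]}$ be the piecewise linear interpolation of $X$ on $\T_N$. The \emph{Wong--Zakai approximation} $\Phi^N_{s,t}$, $s\le t$, is the flow of \eqref{eq:rde} driven by $X^{[N]}$, and $\Phi^N_I:=\Phi^N_{s_I,t_I}$.

For $f\in L^2([0,1])$ put $\omega(f,h):=\sup_{0<h'\le h}\|f(\cdot+h')-f\|_{L^2([0,1-h'])}$. For $\beta\in(0,1/2)$ the Besov space $B^\beta_{2,q}$ on $[0,1]$ is defined by the norm
\[
\|f\|_{\beta,2,q}:=\|f\|_{L^2}+\big\|\big(2^{\beta n}\omega(f,2^{-n})\big)_{n\ge0}\big\|_{\ell^q}.
\]
A step function $g_n$ on $\D_n$ satisfies $\omega(g_n,h)\le2(2^nh\wedge1)^{1/2}\|g_n\|_{L^2}$. This gives the first of the following two bounds, and the second is the usual interpolation inequality for $0<\beta'<\beta$:
\begin{equation}\label{eq:besov}
\Big\|\sum_ng_n\Big\|_{\beta,2,\infty}\lesssim\sup_n2^{\beta n}\|g_n\|_{L^2},\qquad
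\|f\|_{\beta',2,1}\lesssim\|f\|_{L^2}^{1-\beta'/\beta}\|f\|_{\beta,2,\infty}^{\beta'/\beta}.
\end{equation}

For smooth $f\colon\R^m\to\R^m$ let $[f]_k:=\sum_{j=1}^k\|D^jf\|_\infty$ and $\|f\|_k:=\|f\|_\infty+[f]_k$. The latter is the norm of $C^k_b$. For $k\ge1$ the chain rule yields
\begin{equation}\label{eq:chain}
\begin{gathered}
\|h\circ f\|_k\le C\|h\|_k(1+[f]_k)^k,\qquad [h\circ f]_k\le C[h]_k(1+[f]_k)^k,\\
\|h\circ g-h\circ f\|_k\le C[h]_{k+1}(1+[f]_k+[g]_k)^k\|g-f\|_k .
\end{gathered}
\end{equation}
For $a\in\R^d$ let $S_a$ be the time-one map of the vector field $\sum_ia^iF_i$, so that $\Phi^N_I=S_{X_I}$ for $I\in\D_N$. We introduce the pull-back of a vector field $Z$ and the error made by replacing two segments with their chord,
\[
P_aZ:=(DS_{-a}\,Z)\circ S_a,\qquad G(z):=S_{-a-b}\circ S_b\circ S_a-\id\quad\text{for }z=(a,b).
\]
By Gronwall's lemma, for all $j,k\ge0$ and with $C=C(F,j,k)$,
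\begin{equation}\label{eq:gronwall}
\|\partial_a^j(S_a-\id)\|_k\le Ce^{C|a|},\qquad\|\partial^j_aP_aZ\|_k\le Ce^{C|a|}\|Z\|_{k+j},\qquad\|\partial_z^jG(z)\|_k\le Ce^{C|z|}.
\end{equation}
If $a$ and $b$ lie on the same coordinate axis, then $G(a,b)=0$ and $P_aP_b=P_{a+b}$. The first lemma exploits this.

\begin{lem}\label{lem:hadamard}
Let $f\colon\R^{2d}\to C_b^k$ be smooth, and suppose that $f(z)=0$ whenever at most one of $z^1,\dots,z^d$ is non-zero. Then $f(z)=\sum_{i<j}\sum_{\sigma,\tau\in\{-,+\}}z^i_\sigma z^j_\tau f^{ij}_{\sigma\tau}(z)$ with
\[
f^{ij}_{\sigma\tau}(z):=\int_0^1\!\!\int_0^1(\partial_{z^i_\sigma}\partial_{z^j_\tau}f)(z^1,\dots,z^{i-1},sz^i,0,\dots,0,tz^j,0,\dots,0)\,\dd s\,\dd t .
\]
In particular, for $z=(a,b)$,
\begin{equation}\label{eq:PP}
\|(P_aP_b-P_{a+b})Z\|_k\le Ce^{C|z|}\|Z\|_{k+2}\sum_{i\ne j}|z^i||z^j| .
\end{equation}
\end{lem}

\begin{proof}
Regard $z^i$ as an element of $\R^{2d}$ and put $z^{\le i}:=z^1+\dots+z^i$. The terms belonging to the pair $(i,j)$ add up to
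\[
f(z^{\le i}+z^j)-f(z^{\le i})-f(z^{\le i-1}+z^j)+f(z^{\le i-1}).
\]
Since $f(z^j)=f(0)=0$, the sum over $i<j$ equals $f(z^{\le j})-f(z^{\le j-1})$. Summing over $j$ gives $f(z)$. The bound \eqref{eq:PP} now follows from \eqref{eq:gronwall}.
\end{proof}

The second lemma compares two long compositions. It matters that the additional derivative is required of only one of them. We abbreviate $f_{i,j}:=f_j\circ\dots\circ f_i$, with $f_{i,j}:=\id$ if $j<i$.

\begin{lem}\label{lem:comp}
For every $k\ge1$ there is $C_k=C(k,m)$ with the following property. Let $f_1,\dots,f_r$ and $g_1,\dots,g_r$ be smooth maps of $\R^m$ and let $\Lambda\ge2$. If
\[
[f_{i,j}]_{k+1}\le\Lambda\quad\text{for all }i\le j\qquad\text{and}\qquad\rho:=\sum_{i=1}^r\|g_i-f_i\|_k\le\Lambda^{-C_k},
\]
then $\|g_{i,j}-f_{i,j}\|_k\le\Lambda^{C_k}\rho$ and $[g_{i,j}]_k\le\Lambda+1$ for all $i\le j$.
\end{lem}

\begin{proof}
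The second claim follows from the first, which we prove by induction on $j$. We have
\[
g_{i,j}-f_{i,j}=\sum_{p=i}^j\big(f_{p+1,j}\circ g_p-f_{p+1,j}\circ f_p\big)\circ g_{i,p-1}.
\]
Here $[g_p]_k\le\Lambda+1$ by assumption and $[g_{i,p-1}]_k\le\Lambda+1$ by the induction hypothesis. By \eqref{eq:chain}, the $p$th term has norm at most $C^2\Lambda(2\Lambda+2)^{2k}\|g_p-f_p\|_k\le\Lambda^{C_k}\|g_p-f_p\|_k$.
\end{proof}

\section{Twisted resonant terms and the local expansion}\label{sec:local}

Passing from $X^{[n]}$ to $X^{[n+1]}$ inserts the map $\id+G(z_I)$ into the flow at each $I\in\D_n$. By Lemma~\ref{lem:hadamard}, $G(z_I)$ is a combination of the products $X^i_{I^\sigma}X^j_{I^\tau}$, $i\ne j$. For our signals these are square summable, but in general not summable. We therefore need cancellations, and they have to survive the transport of $G(z_I)$ to a common base point.

Fix $\delta\in(0,1]$ and put $Q:=\lceil10/\delta\rceil$ and $d_*:=(Q+2)d$. Given $n\ge0$, we call $p_r:=\lceil rn/Q\rceil$, $r=1,\dots,Q$, the \emph{marked levels} of $n$. For $I\in\D_n$ let
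\[
y_I:=\big(X_{\lfloor s_I\rfloor_{p_1}},\dots,X_{\lfloor s_I\rfloor_{p_Q}},z_I\big)\in\R^{d_*}.
\]
For $i\neq j$, $\sigma,\tau\in\{-,+\}$ and $\lambda\in\R^{d_*}$, the \emph{twisted resonant term} and its size are
\[
\pi_n(\lambda;B):=\sum_{I\in\D_n(B)}e^{\ii\lambda\cdot y_I}X^i_{I^\sigma}X^j_{I^\tau},\qquad
\|\pi_n(\lambda)\|:=\Big(\sum_{l=0}^n\sum_{B\in\D_l}|\pi_n(\lambda;B)|^2\Big)^{1/2},
\]
where we suppress the indices $i,j,\sigma,\tau$. With the discrete lengths $\ell^i_n(B):=\sum_{I\in\D_n(B)}|X^i_I|$ we define
\[
\Pi_n:=\sum_{i\ne j}\sum_{\sigma,\tau}\int_{\R^{d_*}}\frac{\|\pi_n(\lambda)\|}{(1+|\lambda|)^{d_*+3}}\,\dd\lambda,\qquad
\Omega_n:=\max_{l\le n}4^{l-n}\Big(\sum_{B\in\D_l}\sum_{i\ne j}\ell_n^i(B)^2\ell^j_n(B)^2\Big)^{1/2}.
\]
Thus $\Pi_n$ measures the cancellations and $\Omega_n$ the overlap of different components.

\begin{defn}\label{def:adm}
Let $\beta\in(0,1/2)$ and $\delta\in(0,1]$. A signal $X$ is \emph{$(\beta,\delta)$-admissible} if $M_n=o(n)$ and
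\[
\enh X:=\sup_{n\ge0}\Big(2^{\beta n}\Big(2^{-n}\sum_{I\in\D_n}|X_I|^2\Big)^{1/2}+2^{\delta n}(\Pi_n+\Omega_n)\Big)<\infty .
\]
\end{defn}

The first term is a dyadic $B^\beta_{2,\infty}$-norm. It allows about $2^{(1-2\beta)n}$ increments of size one at level $n$.

In this section and the next we fix $F$, $\beta$, $\delta$ and an integer $k\ge1$, and we assume
\begin{equation}\label{eq:standing}
\enh X\le L\qquad\text{and}\qquad M_n\le\eps n+L\quad\text{for all }n\ge0 .
\end{equation}
An admissible signal satisfies \eqref{eq:standing} for every $\eps>0$, with $L$ depending on $\eps$. The letter $C$ denotes constants which depend only on $F,\delta,k$ and the dimensions, and $\eps$ is always taken small in terms of these. The constants hidden in $\lesssim$ may in addition depend on $\beta$, $\eps$ and $L$. For instance, $e^{CM_{n+1}}\lesssim2^{C\eps n}$, where $C$ changes from one occurrence to the next. Each estimate is used for finitely many values of $k$ at a time.

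For $B\in\D_l$ and $n\ge l$ we define vector fields $Z_{B,n}$ by downward recursion in $l$. If $l=n$, let $Z_{B,n}:=G(z_B)$. If $l<n$, let $p$ be the smallest marked level of $n$ with $p>l$, and set
\begin{equation}\label{eq:Z}
Z_{B,n}:=\sum_{J\in\D_p(B)}P_{X_{s_B,s_J}}Z_{J,n}.
\end{equation}
Note that $p-l\le n/Q+1$. The local expansion of the flow is
\[
E^N_B:=S_{X_B}\circ(\id+Z^N_B)\qquad\text{with}\qquad Z_B^N:=\sum_{l\le n<N}Z_{B,n},\qquad l\le N\le\infty .
\]
In particular $E^l_B=S_{X_B}$. The series for $N=\infty$ converges by the next lemma.

\begin{lem}\label{lem:Z}
For all $l\le n$ we have $\big(\sum_{B\in\D_l}\|Z_{B,n}\|_k^2\big)^{1/2}\lesssim2^{(C\eps-\delta)n}$.
\end{lem}

\begin{proof}
Unfolding \eqref{eq:Z} gives $Z_{B,n}=\sum_{I\in\D_n(B)}P_{a_1}\cdots P_{a_r}G(z_I)$ with $r\le Q$. Here $a_1,\dots,a_r$ are the successive increments of $X$ along $s_B$ and the points $\lfloor s_I\rfloor_p$, where $p$ runs through the marked levels above $l$. Applying Lemma~\ref{lem:hadamard} to $G$, we see that $Z_{B,n}$ is a sum, over $i<j$ and $\sigma,\tau$, of expressions
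\[
\sum_{I\in\D_n(B)}f_B(y_I)X^i_{I^\sigma}X^j_{I^\tau}
\]
with smooth functions $f_B\colon\R^{d_*}\to C^k_b$. All $y_I$ lie in a ball of radius $CM_{n+1}$ about the origin. On its unit neighbourhood, \eqref{eq:gronwall} bounds the derivatives of $f_B$ up to order $d_*+3$ by $Ce^{CM_{n+1}}$. We multiply $f_B$ by a cut-off function and use Fourier inversion to get
\[
f_B(y_I)=\int e^{\ii\lambda\cdot y_I}g_B(\lambda)\,\dd\lambda\qquad\text{with}\qquad\|g_B(\lambda)\|_k\le Ce^{CM_{n+1}}(1+|\lambda|)^{-d_*-3}.
\]
The expression above therefore equals $\int g_B(\lambda)\pi_n(\lambda;B)\,\dd\lambda$. By Minkowski's inequality, the quantity to be estimated is at most $Ce^{CM_{n+1}}\Pi_n$.
\end{proof}

We can now show that the maps $E^N_B$ form an approximate flow with summable defects.

\begin{prop}\label{prop:almost}
Uniformly in $l\le N\le N'\le\infty$ we have
\begin{align}
\Big(\sum_{B\in\D_l}\|E^N_B-E^{N'}_B\|_k^2\Big)^{1/2}&\lesssim2^{-\delta N/2},\label{eq:Ediff}\\
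\sum_{B\in\D_l}\|E^N_{B^+}\circ E^N_{B^-}-E^N_B\|_k&\lesssim2^{-\delta l/2}\qquad\text{if }l<N.\label{eq:defect}
\end{align}
\end{prop}

\begin{proof}
Lemma~\ref{lem:Z} shows that $\|Z^N_B\|_{k+1}\lesssim2^{(C\eps-\delta)l}\lesssim1$. By \eqref{eq:chain} and \eqref{eq:gronwall}, the left-hand side of \eqref{eq:Ediff} is thus $\lesssim2^{C\eps l}\sum_{n\ge N}2^{(C\eps-\delta)n}\lesssim2^{-\delta N/2}$.

For \eqref{eq:defect} write $a:=X_{B^-}$ and $Z_\pm:=Z^N_{B^\pm}$. The definition of $G$ gives
\[
E^N_{B^+}\circ E^N_{B^-}=S_{X_B}\circ(\id+G(z_B))\circ\big(S_{-a}\circ(\id+Z_+)\circ S_a\big)\circ(\id+Z_-).
\]
By Taylor's formula for $S_{-a}$, the third factor differs from $\id+P_aZ_+$ by $\lesssim2^{C\eps l}\|Z_+\|_{k+1}^2$ in $\|\cdot\|_{k+1}$. Moreover, \eqref{eq:chain} yields $\|(\id+U)\circ(\id+V)-(\id+U+V)\|_k\lesssim\|U\|_{k+1}\|V\|_k$ whenever $\|V\|_k\lesssim1$. Hence
\begin{align*}
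\|E^N_{B^+}\circ E^N_{B^-}-E^N_B\|_k\lesssim2^{C\eps l}\Big(&\|G(z_B)+P_aZ_++Z_--Z^N_B\|_k\\
&+\|G(z_B)\|_{k+1}^2+\|Z_+\|_{k+1}^2+\|Z_-\|^2_{k+1}\Big).
\end{align*}
By Lemma~\ref{lem:Z}, the squares contribute $\lesssim2^{(C\eps-2\delta)l}$ to the sum over $B$.

Since $G(z_B)=Z_{B,l}$, the vector field in the first line is $\sum_{l<n<N}(Z_{B^-,n}+P_aZ_{B^+,n}-Z_{B,n})$. Fix $n$ and let $p$ be as in \eqref{eq:Z}. That formula also holds for $B^\pm$ with the same $p$, trivially so if $p=l+1$. With $b_J:=X_{s_{B^+},s_J}$ we obtain
\[
Z_{B^-,n}+P_aZ_{B^+,n}-Z_{B,n}=\sum_{J\in\D_p(B^+)}(P_aP_{b_J}-P_{a+b_J})Z_{J,n}.
\]
We have $|a^i|+|b^i_J|\le\ell^i_p(B)$. By \eqref{eq:PP}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:Z}, the sum of the norms of these expressions over $B\in\D_l$ is
\[
\lesssim2^{C\eps n}\,4^{p-l}\Omega_p\,2^{(p-l)/2}\Big(\sum_{J\in\D_p}\|Z_{J,n}\|_{k+2}^2\Big)^{1/2}\lesssim2^{5n/(2Q)}2^{(C\eps-\delta)n}\le2^{(C\eps-3\delta/4)n}.
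\]
Summation over $n>l$ completes the proof.
\end{proof}

\section{Construction of the flow}\label{sec:flow}

The usual sewing lemmas do not apply to the maps $E^N_B$, because these are not close to the identity however small $B$ is. The following proposition takes their place.

\begin{prop}\label{prop:sewing}
Let $\gamma:=\delta^2/16$. There is an integer $l_0\lesssim1$ such that for all $N\le N'<\infty$
\begin{align}
\sum_{B\in\D_l}\|\Phi^N_B-E^N_B\|_k&\le2^{-\delta l/4}&&\text{for }l_0\le l\le N,\label{eq:sew1}\\
[\Phi^N_{s,t}]_k&\lesssim2^{C\eps n}&&\text{for }s\le t\text{ in }\T_n,\ n\le N,\label{eq:sew2}\\
\|\Phi^N_{s,t}-\Phi^{N'}_{s,t}\|_k&\lesssim2^{-\gamma N}&&\text{for }s\le t\text{ in }\T_N.\label{eq:sew3}
\end{align}
\end{prop}

\begin{proof}
Put $c:=\delta/16$ and $l':=\min\{N,\lfloor(1+c)l\rfloor\}$. In Steps 1--3 we apply Lemma~\ref{lem:comp} with $\Lambda\lesssim2^{C\eps l}$ and $\rho\lesssim2^{-\delta l/4}$. Its smallness condition then holds for all $l\ge l_0$, provided that $\eps$ is small and $l_0\ge2/c$ is large.

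\emph{Step 1: One component dominates.} Let $l_0\le l\le p\le l'$ and $B\in\D_l$. Choose $i$ such that $\ell^i_p(B)$ is maximal. For $j\ne i$ we have
\[
\ell^j_p(B)^2\le\ell^i_p(B)\ell^j_p(B)\le4^{p-l}\Omega_p\lesssim2^{(2c-\delta)l}.
\]
For $J\in\D_p(B)$ let $f_J$ be the flow of $F_i$ at time $X^i_J$. A composition of consecutive maps $f_J$ is the flow of $F_i$ at a time of modulus at most $2M_p$, so its seminorm $[\,\cdot\,]_{k+2}$ is $\lesssim2^{C\eps l}$. Comparing first $E^N_J$ with $E^p_J=S_{X_J}$ by \eqref{eq:Ediff}, and then $S_{X_J}$ with $f_J$ by \eqref{eq:gronwall}, we find
\[
\sum_{J\in\D_p(B)}\|E^N_J-f_J\|_{k+1}\lesssim2^{(p-l)/2}2^{-\delta p/2}+2^{C\eps l}\sum_{j\ne i}\ell^j_p(B)\lesssim2^{-\delta l/4}.
\]
By Lemma~\ref{lem:comp}, every composition $\Psi$ of consecutive maps $E^N_J$, $J\in\D_p(B)$, satisfies $[\Psi]_{k+1}\lesssim2^{C\eps l}$.

\emph{Step 2: From level $l$ to level $l'$.} Let $\Psi^p_B$ be the composition of all $E_J^N$, $J\in\D_p(B)$, in their temporal order. For $l\le p<l'$ we compare $E^N_J$ with $E^N_{J^+}\circ E^N_{J^-}$. Step~1, Lemma~\ref{lem:comp} and \eqref{eq:defect} give $\sum_{B\in\D_l}\|\Psi_B^{p+1}-\Psi^p_B\|_k\lesssim2^{C\eps l}2^{-\delta p/2}$. Since $\Psi^l_B=E^N_B$, it follows that
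\[
\sum_{B\in\D_l}\|\Psi^{l'}_B-E^N_B\|_k\lesssim2^{(C\eps-\delta/2)l}.
\]

\emph{Step 3: Proof of \eqref{eq:sew1}.} Denote the left-hand side by $e_l$. Then $e_N=0$, and we argue by downward induction. Let $l_0\le l<N$, so that $l'>l$. Either $l'=N$ or $l'\ge(1+c)l-1$, and in both cases $e_{l'}\le2\cdot2^{-\delta(1+c)l/4}$. For each $B\in\D_l$ we apply Lemma~\ref{lem:comp} to the maps $E^N_J$ and $\Phi^N_J$, $J\in\D_{l'}(B)$, using Step~1 for the former. Together with Step~2 this yields
\[
e_l\lesssim2^{C\eps l}\big(2^{-\delta(1+c)l/4}+2^{-\delta l/2}\big).
\]
The hidden constant does not depend on $l_0$. Hence $e_l\le2^{-\delta l/4}$ if $\eps$ is small and $l_0$ is large. The same application of the lemma shows that
\begin{equation}\label{eq:piece}
[\Phi^N_{s,t}]_k\lesssim2^{C\eps l}\qquad\text{for }s\le t\text{ in }\T_{l'}\cap B,\quad B\in\D_l,\quad l_0\le l\le N,
\end{equation}
where the case $l=N$ is contained in \eqref{eq:gronwall}.

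\emph{Step 4: Proof of \eqref{eq:sew2}.} For $N\le l_0$ the claim follows from \eqref{eq:gronwall}, so we may assume $l_0<n\le N$. Define $l_{r+1}:=\min\{n,\lfloor(1+c)l_r\rfloor\}$ until $l_R=n$. These levels grow geometrically, so $R\le C\log n$ and $\sum_rl_r\le Cn$. An interval with endpoints in $\T_{l_{r+1}}$ consists of a possibly empty interval with endpoints in $\T_{l_r}$ and at most two pieces to which \eqref{eq:piece} applies with $l=l_r$. Therefore $[s,t]$ splits into at most two such pieces for each $r<R$ and at most $2^{l_0}$ intervals of $\D_{l_0}$. By \eqref{eq:chain} there is $A\lesssim1$ with
\[
[\Phi^N_{s,t}]_k\lesssim\prod_{r<R}A\,2^{C\eps l_r}\le A^{C\log n}2^{C\eps n}\lesssim2^{C\eps n}.
\]

\emph{Step 5: Proof of \eqref{eq:sew3}.} It suffices to consider large $N$. Put $l_*:=\lceil\delta N/2\rceil\ge l_0$. Partition $[s,t]$ into intervals of $\D_{l_*}$ and at most two intervals of $\D_l$ for each $l_*<l\le N$. By \eqref{eq:sew1} and \eqref{eq:Ediff}, the sum of $\|\Phi^N_B-\Phi^{N'}_B\|_k$ over this partition is
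\[
\lesssim\sum_{l\ge l_*}2^{-\delta l/4}+(2^{l_*/2}+N)2^{-\delta N/2}\lesssim2^{-\delta^2N/8}.
\]
Now apply Lemma~\ref{lem:comp} with the bound $\Lambda\lesssim2^{C\eps N}$, which is \eqref{eq:sew2} at order $k+1$.
\end{proof}

A solution driven by a nowhere continuous signal cannot be expected to have a value at every time. For $t\notin\T$ let $I_n(t)$ be the interval of $\D_n$ containing $t$. We call $t\in[0,1]$ \emph{regular} if $t\in\T$ or if $|X_{I_n(t)}|=O(2^{-\varrho n})$ for some $\varrho>0$. For an admissible signal almost every $t$ is regular, because $\int_0^1|X_{I_n(t)}|^2\,\dd t\lesssim2^{-2\beta n}$. We arrive at the main analytic result.

\begin{thm}\label{thm:main}
Let $X$ be $(\beta,\delta)$-admissible, $F\in C^\infty_b$, $u_0\in\R^m$ and $0<\beta'<\beta$.
\begin{enumerate}
\item[(i)] For every regular $t$ there is a smooth diffeomorphism $\Phi_{0,t}$ of $\R^m$ such that $\|\Phi^N_{0,t}-\Phi_{0,t}\|_k\to0$ exponentially fast in $N$, for every $k$.
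\item[(ii)] The function $u(t):=\Phi_{0,t}(u_0)$ belongs to $B^\beta_{2,\infty}$, and $u^N:=\Phi^N_{0,\cdot}(u_0)$ converges to $u$ in $B^{\beta'}_{2,1}$. More precisely, there are $\eps,\gamma'>0$, independent of $X$, such that
\begin{equation}\label{eq:rate}
\|u^N-u\|_{\beta',2,1}\le C_L2^{-\gamma'N}
\end{equation}
for every $L$ and all admissible signals satisfying \eqref{eq:standing}. On this set of signals the It\^o map $X\mapsto u\in B^{\beta'}_{2,1}$ is continuous for pointwise convergence on $\T$.
\item[(iii)] The restriction of $u$ to $\T$ is the unique map $v\colon\T\to\R^m$ such that $v(0)=u_0$ and, for some $\varrho>0$,
\[
\sum_{B\in\D_l}\big|v(t_B)-E^\infty_B(v(s_B))\big|=O(2^{-\varrho l}).
\]
\end{enumerate}
\end{thm}

We call $u$ \emph{the solution} of \eqref{eq:rde}. As the limit of the Wong--Zakai approximations, it is the classical solution if $X$ is Lipschitz continuous. It is the rough path solution whenever the lifts of $X^{[N]}$ converge in a rough path metric.

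\begin{proof}
(i) For $s\le t$ in $\T$ the limit $\Phi_{s,t}$ exists by \eqref{eq:sew3}. It has the flow property and inherits \eqref{eq:sew1} and \eqref{eq:sew2} with $N=\infty$. For $B\in\D_l$, \eqref{eq:sew3} gives $\|\Phi_B-S_{X_B}\|_1\lesssim2^{-\gamma l}$, and thus $\|S_{-X_B}\circ\Phi_B-\id\|_1\lesssim2^{(C\eps-\gamma)l}$. This is less than one for large $l$. Hence these $\Phi_B$, and therefore all $\Phi_{s,t}$, are diffeomorphisms.

Let $t\notin\T$ be regular with exponent $\varrho$, and write $t_N:=\lfloor t\rfloor_N$. The maps $\Phi^N_{t_N,t}$ and $\Phi^{N+1}_{t_N,t}$ are compositions of at most two maps $S_a$ with $|a|=O(2^{-\varrho N})$. By \eqref{eq:sew2} and \eqref{eq:sew3},
\[
\|\Phi^{N+1}_{s,t}-\Phi^N_{s,t}\|_k=O\big(2^{(C\eps-\varrho)N}+2^{-\gamma N}\big)
\]
uniformly in $s\in\T_N\cap[0,t]$. As $\eps$ may be taken arbitrarily small, $\Phi^N_{s,t}$ converges exponentially fast, and $\|\Phi_{t_n,t}-\id\|_1\to0$ as $n\to\infty$. Thus $\Phi_{0,t}=\Phi_{t_n,t}\circ\Phi_{0,t_n}$ is a diffeomorphism.

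(ii) We claim that $\sum_{I\in\D_n}|u^N(t_I)-u^N(s_I)|^2\lesssim2^{(1-2\beta)n}$ for all $n$ and $N$. For $n\le N$ the increment over $I$ is at most $C|X_I|+\|\Phi^N_I-S_{X_I}\|_1$. The squares of the last terms have a bounded sum, by \eqref{eq:sew1} and \eqref{eq:Ediff} if $n\ge l_0$ and by \eqref{eq:sew3} otherwise. For $n>N$ the increment is at most $C|X^{[N]}_I|$, and $\sum_{I\in\D_n}|X_I^{[N]}|^2\le\sum_{I\in\D_N}|X_I|^2$. The claim follows.

Consequently the step functions $u^{N,n}(t):=u^N(\lfloor t\rfloor_n)$ satisfy $\|u^{N,n+1}-u^{N,n}\|_{L^2}\lesssim2^{-\beta n}$. By \eqref{eq:besov}, the functions $u^N-u_0$ are bounded in $B^\beta_{2,\infty}$. For $N\le N'$, \eqref{eq:sew3} gives
\[
\|u^N-u^{N'}\|_{L^2}\lesssim2^{-\beta N}+\|u^{N,N}-u^{N',N}\|_{L^2}\lesssim2^{-\beta N}+2^{-\gamma N}.
\]
The limit in $L^2$ is $u$ by (i), and interpolation yields \eqref{eq:rate}. Finally, $u^N\in B^{\beta'}_{2,1}$ depends continuously on the finitely many values $(X_t)_{t\in\T_N}$, so \eqref{eq:rate} implies the continuity of the It\^o map.

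(iii) By \eqref{eq:sew1}, $u$ has the stated property. If $v$ has it too and $t\in\T_l$, then
\[
v(t)-u(t)=\sum_{B\in\D_l([0,t])}\Big(\Phi_{t_B,t}\big(v(t_B)\big)-\Phi_{t_B,t}\big(\Phi_B(v(s_B))\big)\Big).
\]
By \eqref{eq:sew1} and \eqref{eq:sew2} this is $O\big(2^{C\eps l}(2^{-\varrho l}+2^{-\delta l/4})\big)$. Choose $\eps$ small and let $l\to\infty$.
\end{proof}

\begin{rem}\label{rem:linear}
Linear equations are covered as well. In the coordinates $(x/|x|,\log|x|)$ a linear vector field on $\R^m\setminus\{0\}$ depends only on the first variable, so it extends to a $C^\infty_b$ vector field on $\R^m\times\R$. In particular, all iterated integrals of $X^{[N]}$ converge at regular times.
\end{rem}

\section{Stochastic differential equations}\label{sec:sde}

We now show that large classes of processes have admissible paths. From here on, hidden constants are deterministic.

\begin{assumption}\label{ass:X}
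The process $X=(X^1,\dots,X^d)$ has independent components, $X_0=0$, and $M_n=o(n)$ almost surely.
\end{assumption}

The growth condition holds if the paths are bounded. It also holds if $\sup_t\E e^{a|X_t|}<\infty$ for all $a>0$, since a union bound gives
\begin{equation}\label{eq:exp}
\mathbb P\big(M_n>\eps n+L\text{ for some }n\big)\lesssim e^{-L/\eps}\sup_t\E e^{|X_t|/\eps}.
\end{equation}
For $H\in(0,1/2]$ and $K>0$ we consider a covariance condition and a condition of independent pulses. Each is required for all $i=1,\dots,d$ and $n\ge0$.
\begin{itemize}
\item[$(\mathrm C_H)$] For all real numbers $c_I$ one has $\E\big|\sum_{I\in\D_n}c_IX^i_I\big|^2\le K2^{-2Hn}\sum_{I\in\D_n}c_I^2$.
\item[$(\mathrm P_H)$] The vector $(X^i_I)_{I\in\D_n}$ has the law of an $L^2$-convergent series $\sum_{\nu\ge0}Y_\nu$. Here $Y_0$ is deterministic with $|Y_{0,I}|\le K2^{-n}$, the vectors $Y_1,Y_2,\dots$ are independent and centred, and
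\[
\sum_{J\in\D_n}\sum_{\nu\ge1}\E|Y_{\nu,I}Y_{\nu,J}|\le K2^{-2Hn}\qquad\text{for all }I\in\D_n .
\]
\end{itemize}
By the Schur test, $(\mathrm P_H)$ implies $(\mathrm C_H)$ with constant $K+K^2$. Both conditions allow a drift component $X^i_t=t$.

Fractional Brownian motion with index $H\le1/2$ satisfies $(\mathrm P_H)$. Indeed, the covariance matrix $(R_{IJ})$ of its increments has non-positive off-diagonal entries and non-negative row sums. The increments therefore have the law of
\[
\sum_{I<J}|R_{IJ}|^{1/2}g_{IJ}(\mathbf e_I-\mathbf e_J)+\sum_I\Big(\sum_JR_{IJ}\Big)^{1/2}g_I\mathbf e_I,
\]
with unit vectors $\mathbf e_I$ and independent standard normal variables $g_{IJ},g_I$. Consequently, every centred process with the same covariance satisfies $(\mathrm C_H)$. Our main result is the following.

\begin{thm}\label{thm:sde}
Let $X$ satisfy Assumption~\ref{ass:X} and one of the following:
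\begin{enumerate}
\item[(a)] $(\mathrm C_H)$ for some $H\in(1-1/\sqrt2,1/2]$,
\item[(b)] $(\mathrm P_H)$ for some $H\in(1/4,1/2]$.
\end{enumerate}
Then there is $\delta=\delta(H)>0$ such that $\E\enh X\le C(d,H,K,\beta)$ for every $\beta\in(0,H)$. In particular, outside one null set the conclusions of Theorem~\ref{thm:main} hold for all $F\in C_b^\infty$, $u_0\in\R^m$ and $\beta\in(0,H)$. Every fixed $t\in[0,1]$ is almost surely regular.
\end{thm}

The proof needs one estimate of the twisted resonant terms for each case. In both we fix $Q$, $n$, $\lambda$, $i\ne j$ and $\sigma,\tau$, and we write $\eta:=2^{-n}$. Hidden constants depend only on $d,H,K,Q$. The letters $k,k'$ now denote components.

\subsection*{Processes with a covariance bound}

The covariance controls a sum only if the sum is linear in one component. The phases destroy this linearity, and we restore it scale by scale.

\begin{lem}\label{lem:cov}
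Let $X$ have independent components and satisfy $(\mathrm C_H)$ with $H\in(1/4,1/2]$. Then
\[
\E\|\pi_n(\lambda)\|\lesssim(1+|\lambda|)^2(n+1)^4\eta^{\kappa},\qquad\text{where }\kappa:=4H-2H^2-1 .
\]
\end{lem}

\begin{proof}
Note that $\kappa=2H-\frac12-2(H-\frac12)^2\le2H-\frac12$.

\emph{Step 1: Decomposition.} Write $\lambda=(\lambda_1,\dots,\lambda_Q,\mu)$ with $\mu\in\R^{2d}$, and $w_I:=X^i_{I^\sigma}X^j_{I^\tau}$. For $B\in\D_l$, $l\le n$, and $I\in\D_n(B)$ put
\[
\vartheta_B:=\sum_{r=1}^Q\lambda_r\cdot X_{\lfloor s_B\rfloor_{p_r}},\qquad\theta_{B,I}:=\lambda\cdot y_I-\vartheta_B .
\]
Then $\theta_{I,I}=\mu\cdot z_I$, $\vartheta_{B^-}=\vartheta_B$ and $\vartheta_{B^+}-\vartheta_B=\sum_{r:p_r>l}\lambda_r\cdot X_{B^-}$. These phases are linear in $X$, and a superscript $k$ denotes the contribution of $X^k$. Summing along the dyadic intervals between $I$ and $B$, we get
\begin{equation}\label{eq:phase}
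|\theta^k_{B,I}|\lesssim|\lambda|\sum_{I\subseteq J\subseteq B}|z^k_J| .
\end{equation}
We approximate $\pi_n(\lambda;B)$ by
\[
\Xi_B:=e^{\ii\vartheta_B}\Big(A_B+\sum_{k=1}^dR^k_B\Big),\qquad A_B:=\sum_{I\in\D_n(B)}w_I,\qquad R^k_B:=\sum_{I\in\D_n(B)}\big(e^{\ii\theta^k_{B,I}}-1\big)w_I .
\]
Let $\Delta_I:=\pi_n(\lambda;I)-\Xi_I$ for $I\in\D_n$, and $\Delta_B:=\Xi_{B^-}+\Xi_{B^+}-\Xi_B$ for $l<n$. Since $\pi_n(\lambda;\cdot)$ is additive, $\pi_n(\lambda;B)-\Xi_B=\sum_{J\subseteq B}\Delta_J$. Therefore
\begin{equation}\label{eq:split}
\|\pi_n(\lambda)\|\le\Big(\sum_B|\Xi_B|^2\Big)^{1/2}+(n+1)\sum_B|\Delta_B|,
\end{equation}
where all sums run over dyadic intervals of level at most $n$.

For complex numbers $\zeta_1,\dots,\zeta_d$ of modulus one with product $\zeta$ we have
\[
\Big|\zeta-1-\sum_k(\zeta_k-1)\Big|\le\sum_{k'<k}|\zeta_{k'}-1||\zeta_k-1|,\qquad|\zeta-\zeta_k|\le\sum_{k'\ne k}|\zeta_{k'}-1| .
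\]
For $I\in\D_n$ this gives $|\Delta_I|\lesssim|\lambda|^2|w_I|\sum_{k\ne k'}|z^k_I||z^{k'}_I|$. For $l<n$ take $\zeta_k:=\exp(\ii\vartheta^k_{B^+}-\ii\vartheta^k_B)$. Then $R^k_B=R^k_{B^-}+\zeta_kR^k_{B^+}+(\zeta_k-1)A_{B^+}$, so that
\[
e^{-\ii\vartheta_B}\Delta_B=\Big(\zeta-1-\sum_k(\zeta_k-1)\Big)A_{B^+}+\sum_k(\zeta-\zeta_k)R^k_{B^+}
\]
and hence
\begin{equation}\label{eq:Delta}
|\Delta_B|\lesssim\sum_{k\ne k'}\Big(|\lambda|^2|X^k_{B^-}||X^{k'}_{B^-}||A_{B^+}|+|\lambda||X^{k'}_{B^-}||R^k_{B^+}|\Big).
\end{equation}

\emph{Step 2: The terms which need only $H>1/4$.} Let $h:=2^{-l}$. For $k\ne j$, the sum $R^k_B$ is linear in $X^j$ with coefficients independent of $X^j$. Thus $(\mathrm C_H)$ gives
\begin{equation}\label{eq:cond}
\E\big[|R^k_B|^2\,\big|\,(X^{k'})_{k'\ne j}\big]\lesssim\eta^{2H}\sum_{I\in\D_n(B)}\big(|\theta^k_{B,I}|\wedge1\big)^2|z^i_I|^2 .
\end{equation}
The same holds for $k\ne i$ with $i$ and $j$ interchanged, and $A_B$ is treated likewise. Hence $\E|A_B|^2+\E|R^k_B|^2\lesssim h\eta^{4H-1}$ for all $k$. The first term of \eqref{eq:split} therefore has expectation $\lesssim(n+1)^{1/2}\eta^{2H-1/2}$.

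By the Cauchy--Schwarz inequality and independence, $\sum_{I\in\D_n}\E|\Delta_I|\lesssim|\lambda|^2\eta^{4H-1}$ and
\[
\sum_{B\in\D_l}\E|X^k_{B^-}||X^{k'}_{B^-}||A_{B^+}|\lesssim h^{-1}h^{2H}h^{1/2}\eta^{2H-1/2}\le\eta^{2H-1/2}.
\]
By \eqref{eq:phase} we have $\E|\theta^k_{B,I}|^2\lesssim|\lambda|^2h^{2H}$. If $k\notin\{i,j\}$, then $\theta^k_{B,I}$ is independent of $z^i_I$, and \eqref{eq:cond} yields $\E|R^k_B|^2\lesssim|\lambda|^2h^{1+2H}\eta^{4H-1}$. For these $k$,
\[
\sum_{B\in\D_l}\E|X^{k'}_{B^-}||R^k_{B^+}|\lesssim|\lambda|h^{-1}h^Hh^{1/2+H}\eta^{2H-1/2}\le|\lambda|\eta^{2H-1/2}.
\]

\emph{Step 3: The critical term.} It remains to bound the last term of \eqref{eq:Delta} for $k\in\{i,j\}$. By symmetry let $k=i$. Put
\[
q_B^2:=\sum_{p=l}^n\sum_{J\in\D_p(B)}|z^i_J|^2,\qquad\text{so that}\qquad\E q_B^2\lesssim(n+1)h\eta^{2H-1}.
\]
By \eqref{eq:phase}, $|\theta^i_{B^+,I}|\lesssim|\lambda|(n+1)^{1/2}q_B$. Since $1\le2(1-H)\le2$, we have $q_B\wedge q_B^2\le q_B^{2(1-H)}$. Thus \eqref{eq:cond} implies
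\[
\E\big[|R^i_{B^+}|^2\,\big|\,X^i\big]^{1/2}\lesssim(1+|\lambda|)(n+1)^{1/2}\eta^Hq_B^{2(1-H)}.
\]
The factor $X^{k'}_{B^-}$ is independent of $X^i$ because $k'\ne i$. We apply the Cauchy--Schwarz inequality conditionally on $X^i$, and then Jensen's inequality:
\begin{align*}
\sum_{B\in\D_l}\E|X^{k'}_{B^-}||R^i_{B^+}|&\lesssim(1+|\lambda|)(n+1)^{3/2}\,h^{-1}h^H\eta^H\big(h\eta^{2H-1}\big)^{1-H}\\
&=(1+|\lambda|)(n+1)^{3/2}\eta^\kappa .
\end{align*}
Summing over $l$ and inserting all bounds into \eqref{eq:split} proves the lemma.
\end{proof}

\subsection*{Sums of independent pulses}

Under $(\mathrm P_H)$ the phases hardly affect the correlations, and a second moment computation is enough.

\begin{lem}\label{lem:pulse}
Let $X$ have independent components and satisfy $(\mathrm P_H)$ with $H\in(1/4,1/2]$. Then $\E\|\pi_n(\lambda)\|^2\lesssim(1+|\lambda|)^4(n+1)\eta^{4H-1}$.
\end{lem}

\begin{proof}
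The summands of $\pi_n(\lambda;B)$ factorize over the components. By independence,
\[
\E\|\pi_n(\lambda)\|^2\le(n+1)\sum_{I,J\in\D_n}\big|\E\big[e^{\ii\theta^i}X^i_{I^\sigma}X^i_{J^\sigma}\big]\big|\,\big|\E\big[e^{\ii\theta^j}X^j_{I^\tau}X^j_{J^\tau}\big]\big|,
\]
where $\theta^k$ is the contribution of $X^k$ to $\lambda\cdot(y_I-y_J)$. It is a combination of the increments of $X^k$ over $\D_{n+1}$ with coefficients $\lesssim|\lambda|$.

Decompose these increments for $k=i$ as in $(\mathrm P_H)$, and accordingly write $\theta^i=\sum_\nu\theta_\nu$. For $I',J'\in\D_{n+1}$ let $\Gamma_{I'J'}:=\sum_{\nu\ge0}\E|Y_{\nu,I'}Y_{\nu,J'}|$, so that $\sum_{J'}\Gamma_{I'J'}\lesssim\eta^{2H}$. Since $Y_\nu$ is centred for $\nu\ge1$,
\[
\sum_{\nu\ge0}\big|\E[e^{\ii\theta_\nu}Y_{\nu,I'}]\big|\le|Y_{0,I'}|+\sum_{\nu\ge1}\E|\theta_\nu Y_{\nu,I'}|\lesssim\eta+|\lambda|\sum_{J'}\Gamma_{I'J'}\lesssim(1+|\lambda|)\eta^{2H}.
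\]
Now expand $X^i_{I'}X^i_{J'}=\sum_{\nu,\nu'}Y_{\nu,I'}Y_{\nu',J'}$. For $\nu\ne\nu'$ the expectation of $e^{\ii\theta^i}Y_{\nu,I'}Y_{\nu',J'}$ factorizes, and we obtain
\[
\big|\E\big[e^{\ii\theta^i}X^i_{I'}X^i_{J'}\big]\big|\lesssim\Gamma_{I'J'}+(1+|\lambda|)^2\eta^{4H}.
\]
The sum of the squares of the right-hand side over $I',J'$ is $\lesssim\eta^{4H-1}+(1+|\lambda|)^4\eta^{8H-2}$. The same holds for $X^j$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sde}]
Let $\kappa_0:=4H-2H^2-1$ in case (a) and $\kappa_0:=2H-1/2$ in case (b). The hypothesis on $H$ says precisely that $\kappa_0>0$. Take $\delta:=\kappa_0/2$, which determines $Q$. Lemmas~\ref{lem:cov} and~\ref{lem:pulse} give $\E\Pi_n\lesssim(n+1)^42^{-\kappa_0n}$.

In both cases $\E|X_I|^2\lesssim2^{-2Hn}$ for $I\in\D_n$. Hence $\E\ell^i_n(B)^2\lesssim4^{n-l}2^{-2Hn}$ for $B\in\D_l$, and independence gives $\E\Omega_n^2\lesssim\sum_{l\le n}2^l2^{-4Hn}\lesssim2^{-2\kappa_0n}$. Replacing the supremum in Definition~\ref{def:adm} by a sum, we obtain the bound on $\E\enh X$. Finally, $\E\sum_n2^{Hn}|X_{I_n(t)}|^2<\infty$ for every $t\notin\T$.
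\end{proof}

The uniformity of these bounds shows that the solution is not tied to dyadic interpolation.

\begin{cor}\label{cor:stable}
Let $X$ and $X^{(1)},X^{(2)},\dots$ satisfy the same case of Theorem~\ref{thm:sde} with the same $H$ and $K$. Suppose that the variables $\sup_n(M_n(X^{(\nu)})-\eps n)$, $\nu\ge1$, are tight for every $\eps>0$. Let $u$ and $u^{(\nu)}$ be the solutions of \eqref{eq:rde} and let $\beta\in(0,H)$.

If $X^{(\nu)}_t\to X_t$ in probability for every $t\in\T$, then $u^{(\nu)}\to u$ in probability in $B^\beta_{2,1}$. If only the finite-dimensional distributions on $\T$ converge, then $u^{(\nu)}\to u$ in law.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:sde} with an exponent between $\beta$ and $H$. For large $L$, condition \eqref{eq:standing} holds with probability close to one, uniformly in $\nu$. By \eqref{eq:rate}, the Wong--Zakai approximations converge in probability in $B^\beta_{2,1}$, uniformly in $\nu$. For fixed $N$ they are continuous functions of finitely many values of the signal. Both assertions follow.
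\end{proof}

For example, let $X$ be a centred measurable process on $\R$ with locally bounded paths and independent components, each with the covariance of fractional Brownian motion of index $H\in(1-1/\sqrt2,1/2]$. Convolve the components with smooth probability densities whose supports shrink to the origin, and subtract the values at time zero. By Minkowski's inequality, $(\mathrm C_H)$ holds uniformly. The classical solutions of the mollified equations therefore converge to $u$, even if different components are mollified at different rates.

\subsection*{Examples}

\begin{example}[Fractional Poisson field]
Let $H<1/2$. Consider a Poisson process of intervals $[x,x+w]\subseteq\R$ whose intensity $\mathfrak m$ is a multiple of $w^{2H-2}\,\dd x\,\dd w$. Let $X^i_t$ be the sum of $f(t)-f(0)$ over the indicator functions $f$ of these intervals. For a suitable multiple, $X^i$ has the covariance of fractional Brownian motion \cite{BDE}; the model goes back to the micropulses of \cite{CM}. We take $d$ independent copies.

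Each $X^i_t$ is a difference of two Poisson variables with equal and bounded means, so \eqref{eq:exp} applies. The increments over $\D_n$ form a centred compound Poisson vector. Write it as a sum of $\nu_0$ independent copies $Y_\nu$ with intensity $\mathfrak m/\nu_0$. Then $\sum_\nu\E|Y_{\nu,I}Y_{\nu,J}|\le\int|f_If_J|\,\dd\mathfrak m+O(1/\nu_0)$. Since $\sum_J|f_J|\le2$ and $\int|f_I|\,\dd\mathfrak m=2^{-2Hn}$, condition $(\mathrm P_H)$ follows by taking $\nu_0$ large. Thus \eqref{eq:rde} is solved for all $H\in(1/4,1/2)$.

These paths are outside rough path theory. The numbers of intervals shorter than $2^{-n}$ which cover the points $t\in\T_n\setminus\T_{n-1}$ are independent Poisson variables with mean of order $2^{-2Hn}$. Given all other intervals, the events $\{X^i_t\ne X^i_{t-2^{-n}}\}$ are therefore independent and have probability $\gtrsim2^{-2Hn}$. As $2H<1$ and $X^i$ is integer valued, it is almost surely nowhere continuous and of infinite $p$-variation on every interval for every $p$.
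\end{example}

\begin{example}[Sparse wavelet series]
Let $\psi$ be a Schwartz function and $\psi_{j,k}:=2^{j/2}\psi(2^j\cdot-k)$. As in \cite[Section~6]{PT}, see also \cite{Jaffard}, consider independent components of the form
\[
X^i_t=\sum_{j\ge0}\sum_{|k|\le2^j}2^{-js}a_{j,k}b_{j,k}\big(\psi_{j,k}(t)-\psi_{j,k}(0)\big),\qquad s\ge\tfrac12,\quad r\in[0,1),\quad s+\tfrac r2>\tfrac34 .
\]
The $b_{j,k}$ are Bernoulli variables with mean $2^{-jr}$. The $a_{j,k}$ are centred and identically distributed with all exponential moments, and all variables are independent. Put $H:=s+r/2-1/2>1/4$, or take any $H\in(1/3,1/2)$ if this number is at least $1/2$.

We have $\sum_k|\psi(2^jt-k)-\psi(2^jt'-k)|\lesssim1\wedge2^j|t-t'|$, and $\psi$ has finite total variation. Hence the sum in $(\mathrm P_H)$ is $\lesssim\sum_j2^{-2Hj}(1\wedge2^{j-n})\lesssim2^{-2Hn}$. Independence also gives $\log\E e^{a|X^i_t|}\le C_a\sum_j2^{-j(s+r-1/2)}<\infty$ for every $a>0$. Theorem~\ref{thm:sde}(b) therefore applies. All bounds hold uniformly for the partial sums in $j$, so the corresponding classical solutions converge by Corollary~\ref{cor:stable}.

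If the coefficients $a_{j,k}b_{j,k}$ are merely centred and uncorrelated with variances $\lesssim2^{-jr}$, then $(\mathrm C_H)$ still holds. For bounded paths, Theorem~\ref{thm:sde}(a) then requires $s+r/2>3/2-1/\sqrt2=0.7928\ldots$.
\end{example}

\begin{example}[Almost every time shift]\label{ex:shift}
Let $x^1,\dots,x^d$ be $1$-periodic functions whose Fourier coefficients satisfy $|\hat x^i(\xi)|\lesssim|\xi|^{-H-1/2}$. Put $X^i_t:=x^i(t+U_i)-x^i(U_i)$ with independent uniform variables $U_i$. Let $\varphi$ be the periodic step function with values $c_I$ on $\D_n$. By Parseval's identity,
\[
\E\Big|\sum_Ic_IX^i_I\Big|^2\lesssim\sum_{\xi\ne0}|\xi|^{1-2H}|\hat\varphi(\xi)|^2\lesssim2^{-2Hn}\sum_Ic_I^2 .
\]
In the last step we used $\|\varphi\|_{L^2}^2=2^{-n}\sum c_I^2$ for $|\xi|\le2^n$, and $\sum_{|\xi|\ge2^j}|\hat\varphi(\xi)|^2\lesssim2^{-j}\sum c_I^2$ for $j\ge n$. Thus arbitrary bounded periodic functions with Fourier coefficients $O(|\xi|^{-a})$, $a>3/2-1/\sqrt2$, drive \eqref{eq:rde} for almost all relative time shifts.
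\end{example}

\subsection*{Optimality}

The exponent $\kappa$ in Lemma~\ref{lem:cov} reflects a true obstruction. Condition $(\mathrm C_H)$ allows $X^1$ to have bumps of height one and width $\eta$ at distance $h=\eta^{1-2H}$ from each other. On these bumps, the oscillations of $X^2$ at scale $\eta$ can copy the signs of its oscillations at scale $h$, and the covariance does not see this. The contribution to $\int(X^1)^2\,\dd(X^2)^2$ is then of order $h^{-1}h^H\eta^H=\eta^\kappa$. This is made precise in Appendix~\ref{app}, where we prove the following converse.

\begin{thm}\label{thm:sharp}
Let $0<H\le1-1/\sqrt2$. There are a centred process $X=(X^1,X^2)$ and vector fields $F_1,F_2\in C_b^\infty(\R^3,\R^3)$ with the following properties. The paths of $X$ are bounded, its components are independent and have the covariance of fractional Brownian motion with index $H$, and $\Phi^N_{0,1}(0)$ does not converge in probability. If $H<1-1/\sqrt2$, the paths are even H\"older continuous.
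\end{thm}

For $H>1/4$ the L\'evy areas of $X^{[N]}$ do converge in this example, since their mutual $L^2$-distances are those of the Gaussian case.

\begin{rem}
The threshold in Theorem~\ref{thm:sde}(b) is optimal too. For fractional Brownian motion with $H\le1/4$ the L\'evy areas of $X^{[N]}$ do not converge in $L^2$ \cite{CQ}. As they lie in the second Wiener chaos, they do not converge in probability. By Remark~\ref{rem:linear}, the conclusion of the theorem fails.
\end{rem}

\begin{rem}
The condition $M_n=o(n)$ cannot be replaced by $M_n=O(n)$, even for $H=1/2$. In Example~\ref{ex:shift} take $x^1(t)=-\log|2\sin\pi t|$, whose Fourier coefficients are $1/(2|\xi|)$, and let $X^2_t=t$. Then $(\mathrm C_{1/2})$ holds, and $M_n=O(n)$ by the Borel--Cantelli lemma. Consider the linear system $\dd v=-v\,\dd X^1+w\,\dd X^2$, $\dd w=0$, started at $(0,1)$. Its approximations satisfy
\[
v^N(1)=\int_0^1\exp\big(X^{1,[N]}_t-X^1_1\big)\,\dd t\to\infty
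\]
by Fatou's lemma. Remark~\ref{rem:linear} turns this into an example with $C^\infty_b$ vector fields.
\end{rem}

\appendix
\section{Appendix: Proof of Theorem~\ref{thm:sharp}}\label{app}

Here $\kappa=4H-2H^2-1\le0$. For a dyadic interval $I$ let $T_I$ be the symmetric tent function of height one supported in $I$.

\emph{Step 1: The construction.} Choose negative powers of two, $\eta_k=2^{-n_k}$ and $h_k$, $k\ge1$, such that
\[
\eta_k^{1-2H}\le h_k<2\eta_k^{1-2H},\qquad h_{k+1}\le\eta_k/4,\qquad\sum_k\eta_k/h_k\le1/4 .
\]
This is possible if $n_k$ grows fast enough. A \emph{block of generation $k$} is a dyadic interval $B$ of length $h_k$. Its dyadic subintervals of length $\eta_k$ are denoted from left to right by $I_{B,c}$, $c=1,\dots,h_k/\eta_k$.

Let $c_k$ be uniform on $\{1,\dots,h_k/\eta_k\}$ and let $\theta_k$ be uniform on $\{-1,0,1\}$. Let $\theta_k',\theta_k'',\sigma_B,\zeta_B,b_{k,c}$ be symmetric signs, and take all these variables independent. A block of generation $k$ is \emph{free} if it is not contained in any $I_{B',c_l}$, where $B'$ is a block of a generation $l<k$. At least three quarters of the blocks of each generation are free. With sums over the blocks of generation $k$, define
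\[
V_k:=\eta_k^{-\kappa/2}\sum_{B\text{ free}}\sigma_BT_{I_{B,c_k}},\qquad U_k:=h_k^H\sum_B\zeta_BT_B,\qquad W_k:=\eta_k^H\sum_{B,c}\zeta_Bb_{k,c}T_{I_{B,c}^-},
\]
and put
\[
Y^1:=\sum_k\theta_kV_k,\qquad Y^2:=\sum_k(\theta_k'U_k+\theta_k''W_k).
\]
These processes are independent and centred. The tents in $Y^1$ do not overlap, so $|Y^1|\le1$. A series $\sum_Ia_IT_I$ with $|a_I|\lesssim|I|^\alpha$, $\alpha\in(0,1)$, is $\alpha$-H\"older continuous \cite{Ciesielski}. Hence $Y^2$ is H\"older continuous, and so is $Y^1$ if $\kappa<0$.

\emph{Step 2: The covariance.} Each $Y^i$ is a series $\sum_Ia_IT_I$ with uncorrelated coefficients and $\E a_I^2\le2|I|^{2H}$. For $Y^1$ this uses the signs $\sigma_B$, the fact that each block carries at most one tent of its generation, and $\mathbb P(c_k=c)=\eta_k/h_k\le\eta_k^{2H}$. For $Y^2$ it holds because the coefficients are multiples of distinct products of independent signs.

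Let $\varphi$ be a linear combination of indicator functions of intervals $[0,t]\subseteq[0,1]$. The integral $\int\varphi\,\dd T_I$ is the difference of the averages of $\varphi$ over $I^-$ and $I^+$. The squares $I^-\times I^+$ do not overlap, so
\[
\E\Big(\int\varphi\,\dd Y^i\Big)^2\le8\sum_I|I|^{2H-2}\iint_{I^-\times I^+}|\varphi(x)-\varphi(y)|^2\,\dd x\,\dd y\le8\iint_{\R^2}\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^{2-2H}}\,\dd x\,\dd y .
\]
For fractional Brownian motion $B^H$, the variance of $\int\varphi\,\dd B^H$ is $H(1-2H)/2$ times the last double integral. For small $a>0$ the kernel $\operatorname{Cov}(B^H)-a^2\operatorname{Cov}(Y^i)$ is therefore positive semidefinite. Let $G^i$ be a centred Gaussian process with this covariance, independent of everything else. By Kolmogorov's criterion we may take it H\"older continuous. Then $X^i:=aY^i+G^i$, $i=1,2$, have the required covariance and path properties.

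\emph{Step 3: Divergence.} Consider
\[
J_N:=\int_0^1\big(X^{1,[N]}\big)^2\,\dd\big(X^{2,[N]}\big)^2\qquad\text{and}\qquad\Delta_k:=J_{n_k+2}-J_{n_k+1}.
\]
Interpolation on $\T_N$ preserves $T_I$ if $|I|\ge2^{1-N}$ and removes it otherwise. Thus both interpolations in $\Delta_k$ contain $V_k$ and $U_k$, and only the finer one contains $W_k$.

Fix all variables except $(\theta_k,\theta_k',\theta_k'')$. Then $\Delta_k$ is a function on a set of twelve points, and it has a unique expansion in monomials of degree at most two in $\theta_k$ and at most one in each of $\theta'_k,\theta_k''$. The coefficient of $\theta_k^2\theta_k'\theta_k''$ has modulus at most $2\max|\Delta_k|$. It equals $2a^4$ times
\[
\int_0^1V_k^2\,\dd(U_kW_k)=-\int_0^1U_kW_k\,\dd(V_k^2)=-b_{k,c_k}\,\eta_k^{H-\kappa}h_k^H\sum_{B\text{ free}}\int T_B\,T_{I_{B,c_k}^-}\,\dd\big(T_{I_{B,c_k}}^2\big),
\]
where the signs $\sigma_B$ and $\zeta_B$ have cancelled. For every $I$ the function $T_I^2$ increases on $I^-$, and $\int T_{I^-}\,\dd(T_I^2)=1/2$. With probability $1/2$ the intervals $I_{B,c_k}$ lie in the middle halves of their blocks, where $T_B\ge1/2$. In that case the modulus of the last display is at least
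\[
\tfrac3{16}\,\eta_k^{H-\kappa}h_k^{H-1}\ge\tfrac3{32}\,\eta_k^{H-\kappa+(1-2H)(H-1)}=\tfrac3{32}.
\]
It follows that $\mathbb P(|\Delta_k|\ge3a^4/32)\ge1/24$ for every $k$.

Finally, choose $R$ with $\mathbb P(\sup_t|X_t|>R)\le1/48$, and let $\chi\in C^\infty_c(\R^2)$ equal one on the ball of radius $R$ about the origin. Set
\[
F_1(x):=(1,0,0),\qquad F_2(x):=\big(0,1,2\chi(x_1,x_2)x_1^2x_2\big).
\]
On the event $\{\sup_t|X_t|\le R\}$, the third coordinate of $\Phi^N_{0,1}(0)$ is $J_N$ for all $N$. Hence $\Phi^N_{0,1}(0)$ is not a Cauchy sequence in probability.\qed

\end{document}
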